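\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\begin{titlepage}
\title{Metric Testing up to Distortion: A Dichotomy for Embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\begin{abstract}
We characterize the metric families that can be tested with a constant number of distance queries when an arbitrarily small distortion is tolerated. The characterization covers every family closed under subspaces, duplication of points, rescaling, and composition at separated scales. It requires neither a local description of the family nor a bound on the aspect ratio of the input. If the family realizes every list of distances from a single point, then one random submatrix of constant size gives a one-sided tester. Otherwise even adaptive two-sided testers need $\Omega(\sqrt n)$ queries. In particular, embeddability with any prescribed distortion is testable for every normed space.

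The query complexity is polynomial in the accuracy parameters for $\ell_1$, for Hilbert space, for every $\ell_p$ with $p<\infty$, for all finite-dimensional norms, and for planar and minor-free graph metrics. It is superpolynomial for general metrics.
\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

Suppose that we can read, one entry at a time, a symmetric nonnegative $n\times n$ matrix $D$ with zero diagonal. We wish to know whether it comes from a given family $\Pcal$ of finite pseudometric spaces. A tester must tell members of $\Pcal$ from matrices that remain outside $\Pcal$ however we overwrite $\epsilon n^2/2$ of their pairs. Parnas and Ron~\cite{PR} showed that the number of queries can be independent of $n$ for ultrametrics, trees, and Euclidean spaces of fixed dimension.

Tan and Teske~\cite{TT} recently identified the properties behind these results, among families defined by a predicate on a bounded number of points. They also showed how quickly exact testability breaks down. The triangle inequality alone requires $\Omega(n^{2/3})$ nonadaptive queries, matching the tester of Bao, Kannan, and Waingarten~\cite{BKW}.

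Two features of this picture suggest that it is incomplete. First, the hard matrices of~\cite{TT} lie within $n^{-4}$ of a metric in every entry, while the usual measure of fit in metric geometry is distortion. Second, the most studied targets for embeddings, such as $\ell_1$ and Hilbert space, have no description by a bounded predicate. We therefore ask:

\begin{center}
\emph{Which metric families are testable once an arbitrarily small distortion is allowed?}
\end{center}

For inputs of bounded aspect ratio, rounding the entries leaves finitely many values, and the removal lemma for colored graphs~\cite{AS,AT} applies. A general input can have about $n$ different scales, most of which a small sample never sees. Our answer rests on two closure properties that govern the interaction of scales:
\begin{itemize}
\item \emph{Composability}: the points of a member can be replaced by much smaller members.
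\item \emph{Radiality}: every list of distances from one point is realized, up to small error.
\end{itemize}
To see their roles, choose a few random beacons and assign to each point the scale of its distance to the nearest beacon. Only boundedly many scales are popular or occur between beacons, and each of these can be repaired separately. At every other scale, almost all relevant pairs join a point to a far smaller cluster, so only the distance from the point to that cluster matters. Radiality realizes these distances, and composability assembles all scales into one member. When radiality fails, copies of an unrealizable list can be hidden at many scales.

\subsection{Our results}

We say that $D$ has \emph{distortion at most $\alpha$} if some $d\in\Pcal$ satisfies $d\le D\le\alpha d$ entrywise. It is \emph{$\epsilon$-far from distortion $\alpha$} if every $d\in\Pcal$ violates these inequalities on more than $\epsilon n^2/2$ unordered pairs. An \emph{$(\alpha,\sigma,\epsilon)$-tester} distinguishes distortion at most $\alpha$ from being $\epsilon$-far from distortion $(1+\sigma)\alpha$. The case $\alpha=1$ tests membership. The input is not assumed to be a metric. Section~\ref{sec:prelim} gives the remaining definitions.

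\begin{theorem}[Dichotomy]\label{thm:main}
Let $\Pcal$ be a composable family.
\begin{enumerate}[label=(\arabic*)]
\item Suppose $\Pcal$ is radial. For all $\alpha\ge1$ and $\sigma,\epsilon\in(0,1)$ there is $q=q(\Pcal,\alpha,\sigma,\epsilon)$ with the following property. Sampling $q$ uniform points, and accepting exactly when their submatrix has distortion at most $\alpha$, is a one-sided $(\alpha,\sigma,\epsilon)$-tester for every $n$.
\item Suppose $\Pcal$ is not radial. Then for some fixed $\alpha,\sigma,\epsilon$ and infinitely many $n$, every adaptive two-sided $(\alpha,\sigma,\epsilon)$-tester makes $\Omega(\sqrt n)$ queries.
\end{enumerate}
\end{theorem}

Both closure properties hold whenever two members can be glued at a point. This is immediate for the standard families (Table~\ref{tab:families}).

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
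\hline
Family & Radial & Queries up to distortion\\
\hline
Subsets of any normed space & Yes & Independent of $n$\\
Negative type; subsets of CAT(0) spaces & Yes & Independent of $n$\\
Subsets of $\ell_p$, fixed $1\le p<\infty$ & Yes & $\poly(1/\epsilon,1/\sigma,\log 2\alpha)$\\
Subsets of an $N$-dimensional normed space & Yes & $\poly(N,1/\epsilon,\log(2\alpha/\sigma))$\\
Planar; bounded treewidth; $K_h$-minor-free & Yes & $\poly(1/\epsilon,1/\sigma,\log 2\alpha)$\\
All pseudometrics & Yes & Independent of $n$, superpolynomial in $1/\epsilon$\\
\hline
Separated ultrametrics & No & $\Omega(\sqrt n)$\\
\hline
\end{tabular}
\caption{Composable families. The testers for radial families are one-sided and nonadaptive.}
\label{tab:families}
\end{table}

\paragraph{A local-to-global principle.}
Theorem~\ref{thm:main} also has a purely geometric consequence. Suppose every $q$-point subset of a finite metric space embeds into a normed space $X$ with distortion $\alpha$. Then the whole space maps into $X$ with distortion $(1+\sigma)\alpha$ on all but an $\epsilon$ fraction of its pairs. The exceptional pairs are unavoidable. Even when all $q$-point subsets embed isometrically into $\ell_1$, the whole space may need distortion $\Omega(\log n/(\log q+\log\log n))$~\cite{CMM}.

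\paragraph{Quantitative testing bounds.}
Our reduction from all scales to one costs only a polynomial factor. This gives efficient testers for the principal examples.

\begin{theorem}\label{thm:poly}
The sample size in Theorem~\ref{thm:main}(1) can be taken to be:
\begin{enumerate}[label=(\arabic*)]
\item $\poly(N,1/\epsilon,\log(2\alpha/\sigma))$ for any $N$-dimensional normed space, with the polynomial independent of the norm;
\item $\poly(1/\epsilon,1/\sigma,\log2\alpha)$ for $\ell_p$, for each fixed $1\le p<\infty$;
\item $\poly(1/\epsilon,1/\sigma,\log2\alpha)$ for planar metrics, metrics of fixed treewidth, and $K_h$-minor-free metrics with $h$ fixed.
\end{enumerate}
For the family of all pseudometrics, with $\alpha=1$ and $\sigma<1/2$, one-sided testers need $(1/\epsilon)^{\Omega(\log(1/\epsilon))}$ queries.
\end{theorem}

We have not optimized the exponents. For an arbitrary family, Theorem~\ref{thm:main} gives no explicit bound on $q$.

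\subsection{Related work, and comparison with our results}

Constant-query exact testers are known for ultrametrics, tree pseudometrics, and Euclidean spaces of fixed dimension~\cite{PR,KS,BKW,TT}. Parnas and Ron also tested approximate ultrametrics. The lower bounds of~\cite{KS,Onak} for embedding problems count modified points rather than pairs, so they do not conflict with our results. Bakshi, Chepurko, and Jayaram~\cite{BCJ} tested positive semidefiniteness of matrices with bounded entries. We know of no earlier constant-query tester, at unrestricted aspect ratio, for $\ell_1$, general normed spaces, or planar metrics. Our results do not concern $\sigma=0$. In particular, the adaptive complexity of exact metric testing remains between $\Omega(\sqrt{n/\log n})$~\cite{TT} and $O(n^{2/3})$~\cite{BKW}.

Theorem~\ref{thm:main} is a metric counterpart of the testability of hereditary properties, due to Alon and Shapira~\cite{AS} for graphs and to Austin and Tao~\cite{AT} for general finite colorings. We use the latter theorem within a single range of scales. For bounded aspect ratio, it already contains the qualitative statement in Theorem~\ref{thm:main}(1). Our contributions are the treatment of unboundedly many scales, the matching obstruction, and the polynomial bounds.

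Beacons and embeddings that ignore an $\epsilon$ fraction of pairs (embeddings with \emph{slack}) come from Kleinberg, Slivkins, and Wexler~\cite{KSW}. The closest geometric result is that of Abraham et al.~\cite{ABC}. They turn embeddings of small subsets into slack embeddings in $\ell_p$, losing a constant factor in distortion. We lose only $1+\sigma$ and allow any radial composable target. Local-to-global questions without slack were studied in~\cite{ALN,CMM}. Composability is a variant of the metric composition of Bartal, Linial, Mendel, and Naor~\cite{BLMN}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the model and checks the closure properties for our examples. Section~\ref{sec:main} proves the dichotomy. Section~\ref{sec:quant} proves the quantitative bounds.

\section{Preliminaries}\label{sec:prelim}

All spaces in a family are finite pseudometric spaces, and logarithms are natural. The input $D$ is indexed by a set $V$ of $n$ points. Fractions of pairs refer to ordered pairs, including diagonal ones.

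\subsection*{Fitting lists and testability}

A list $(x_1,\dots,x_k)\in V^k$, with repetitions allowed, \emph{$\alpha$-fits} if the matrix $(D_{x_ix_j})$ has distortion at most $\alpha$. Any points $y_0,\dots,y_r$ of such a list satisfy
\begin{equation}\label{eq:path}
D_{y_0y_r}\le\alpha\sum_{i=1}^r D_{y_{i-1}y_i}.
\end{equation}
A two-sided tester answers correctly with probability at least $2/3$ in each of its two cases. A one-sided tester, in addition, always accepts inputs of distortion at most $\alpha$. Only queries are counted.

\subsection*{Metric families and their closure properties}

The \emph{pullback} of a space $d$ along a map $\phi$ is $(x,y)\mapsto d_{\phi(x)\phi(y)}$. Pullbacks relabel, delete, and duplicate points.

\begin{definition}[Composability]
A family $\Pcal$ is \emph{composable} if it has a member with a positive distance, is closed under pullbacks and multiplication by positive constants, and satisfies the following for some $\lambda_0\ge1$.

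Let $e\in\Pcal$ be a space on a set $S$ whose distinct points are at distance at least $\delta>0$. For $p\in S$, let $d_p\in\Pcal$ be a space of diameter at most $\delta/\lambda_0$ on a set containing $p$, these sets being disjoint. Then some member of $\Pcal$ extends $e$ and all the $d_p$.
\end{definition}

For a composable family, any list whose entries all occur in an $\alpha$-fitting list also $\alpha$-fits.

\begin{definition}[Radiality]
A family $\Pcal$ is \emph{radial} if, for all $r_1,\dots,r_t>0$ and $\sigma>0$, some $d\in\Pcal$ has points $o,x_1,\dots,x_t$ with $r_i\le d_{ox_i}\le(1+\sigma)r_i$ for every $i$.
\end{definition}

\begin{lemma}\label{lem:examples}
All families in Table~\ref{tab:families} are composable. All except the last are radial.
\end{lemma}

\begin{proof}
Closure under pullbacks and rescaling is clear. Suppose any two members that share exactly one point have a common extension in the family. Repeated gluing then gives composability with $\lambda_0=1$, and gluing two-point spaces at a common point gives radiality.

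In a nonzero normed space, glue by translation. In the other radial examples, use the one-point union, in which cross distances add through the common point. This operation preserves the triangle inequality, negative type, and the CAT(0) condition. Graph metrics are pullbacks of shortest-path distances in connected graphs with nonnegative edge lengths. Joining two graphs at a vertex preserves planarity, a treewidth bound, and $K_h$-minor-freeness for $h\ge3$.

A \emph{separated ultrametric} is an ultrametric, with zero distances allowed, in which two positive sides of a triangle are either equal or differ by a factor of at least $4$. To compose these with $\lambda_0=4$, give points of $d_p$ and $d_{p'}$ the distance $e_{pp'}$. The radii $1,2$ witness the failure of radiality.
\end{proof}

\subsection*{Windows}

A \emph{window} is an interval $W=[a,b]$ with $0<a<b$, and its \emph{width} is $\log(b/a)$. Write $[t]_W=\min\{b,\max\{a,t\}\}$. Given a \emph{precision} $\gamma\in(0,1/2]$, put $\beta=e^\gamma<2$. We say that $u$ \emph{$\alpha$-matches} $t$ in $W$ if
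$$
[u/\beta]_W\le[t]_W\le[\alpha\beta u]_W.
$$
For a window of width $K$, let $J=\lceil K/\gamma\rceil$. The \emph{color} of $t$ is the number of thresholds $a,a\beta,\dots,a\beta^J$ that are smaller than $t$.

\begin{lemma}\label{lem:window-facts}
Let $W=[a,b]$.
\begin{enumerate}[label=(\arabic*)]
\item If $u$ $\alpha$-matches $t$ in $W$, $t\le s$, and $a\le s<b$, then $u\le\beta s$.
\item If $u$ $\alpha$-matches $t$ in $W$ and $a<t<b$, then $u/\beta\le t\le\alpha\beta u$.
\item If $u$ and $t$ have the same color, then $u$ $1$-matches $t$ in $W$.
\item Suppose $c_1s\le t\le c_2s$, and $u$ $1$-matches $s$ in a window $W'$ containing $W/c_1$ and $W/c_2$. Then $[c_1u/\beta]_W\le[t]_W\le[c_2\beta u]_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items follow from the definition. Numbers of equal color are both at most $a$, both greater than $b$, or within a factor $\beta$ of each other; this gives (3). For (4), use monotonicity and the identity $[c\,[z]_{W'}]_W=[cz]_W$, which holds when $W/c\subseteq W'$.
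\end{proof}

\section{Characterization of testability up to distortion: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first repair an input inside one window (Lemma~\ref{lem:one-window}). We then show that, for a radial family, boundedly many such repairs can be assembled into a repair at all scales (Proposition~\ref{prop:scales}). Finally, we turn any failure of radiality into a lower bound (Proposition~\ref{prop:obstruction}). Throughout, $\Pcal$ is composable.

\subsection{Repair inside one window}

\begin{definition}[Sufficient sample]
A pair $(k,\tau)$, with $k\ge2$ and $\tau>0$, is \emph{sufficient} for $(\alpha,K,\gamma,\eta)$ if the following holds. Let $W$ be any window of width $K$, let $D$ be any input, and let $\mu$ be a distribution on its points with positive rational probabilities. Suppose a list drawn from $\mu^k$ $\alpha$-fits with probability at least $1-\tau$. Then there is $d\in\Pcal$ on the same points such that, with precision $\gamma$,
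$$
\Pr_{x,y\sim\mu}\bigl[d_{xy}\text{ does not $\alpha$-match }D_{xy}\text{ in }W\bigr]\le\eta.
$$
\end{definition}

We use the following removal theorem.

\begin{theorem}[Austin and Tao~\cite{AT}]\label{thm:AT}
Let $\Qcal$ be a property of complete graphs with edges colored from a fixed finite set, closed under isomorphism and induced subgraphs. For every $\eta>0$ there are $k\ge2$ and $\tau_0>0$ such that the following holds. If a colored complete graph has at least $k$ vertices, and all but a $\tau_0$ fraction of its $k$-sets induce members of $\Qcal$, then recoloring at most an $\eta$ fraction of its edges gives a member of $\Qcal$.
\end{theorem}

\begin{lemma}\label{lem:one-window}
Every $(\alpha,K,\gamma,\eta)$ has a sufficient pair.
\end{lemma}

\begin{proof}
By rescaling, take $W=[1,e^K]$. Let $\Qcal$ consist of the colored graphs for which there are $d\in\Pcal$ and numbers $s_{uv}$ of the prescribed colors with $d_{uv}\le s_{uv}\le\alpha d_{uv}$. Apply Theorem~\ref{thm:AT} and put $\tau=\tau_0/2$.

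Choose a set $U$ with $|U|\ge\max\{k,k^2/\tau\}$ and a map $\pi:U\to V$ that sends the uniform distribution to $\mu$. Give the edge $uv$ the color of $D_{\pi(u)\pi(v)}$. Sampling $k$ elements of $U$ with or without replacement differs by at most $\tau$ in total variation. Hence all but a $\tau_0$ fraction of the $k$-sets induce members of $\Qcal$.

Let $d^*\in\Pcal$ witness that the recolored graph lies in $\Qcal$. By Lemma~\ref{lem:window-facts}(3) and monotonicity, $d^*_{uv}$ $\alpha$-matches $D_{\pi(u)\pi(v)}$ on every edge that kept its color. Choose $u_x\in\pi^{-1}(x)$ uniformly and independently for $x\in V$, and put $d_{xy}=d^*_{u_xu_y}$. Diagonal pairs always match, so the expected mass of unmatched pairs is at most $\eta$.
\end{proof}

\subsection{From windows to all scales}

\begin{proposition}\label{prop:scales}
Let $\Pcal$ be radial, $\alpha\ge1$, and $\sigma,\epsilon\in(0,1)$. Put
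$$
m=\left\lceil\frac{13}{\epsilon}\right\rceil,\quad
\gamma=\frac\sigma8,\quad
\lambda=\max\left\{10\lambda_0,\frac{120\alpha^2}{\gamma}\right\},\quad
K=10m^2\log\lambda,\quad
\eta=\frac1{4m^4}.
$$
Let $(k,\tau)$ be sufficient for $(\alpha,K,\gamma,\eta)$, and let $q\ge9(m+k)/\min\{\tau,1/m\}$. If a uniform list of $q$ points $\alpha$-fits with probability at least $1/3$, then $D$ is not $\epsilon$-far from distortion $(1+\sigma)\alpha$.
\end{proposition}

\begin{proof}
In this proof, ``fits'' and ``matches'' refer to the given $\alpha$.

\emph{Step 1: Beacons.}
Let $p$ be the probability that a uniform list of length $s\le q$ does not fit. Splitting a list of length $q$ into blocks gives $(1-p)^{\lfloor q/s\rfloor}\ge1/3$, so $p\le3s/q$.

Draw a uniform list $B$ of $m$ \emph{beacons}. For $x\in V$, let $b(x)$ be a beacon minimizing $D_{xb}$, and put $\rho(x)=D_{xb(x)}$. For uniform $x,y$, the point $y$ and the beacons are exchangeable, so $\Pr[D_{xy}<\rho(x)]\le1/(m+1)$. By Markov's inequality, we can fix $B$ such that
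\begin{equation}\label{eq:beacons}
\Pr_{x,y}[D_{xy}<\rho(x)]\le\frac3m,
\qquad
\Pr_{x_1,\dots,x_k}[(B,x_1,\dots,x_k)\text{ does not fit}]\le\min\left\{\tau,\frac1m\right\}.
\end{equation}
In particular, $B$ fits. From now on, regard the beacons as $m$ new points that are copies of the sampled ones, and extend $D$ to $V\sqcup B$.

\emph{Step 2: Levels.}
Choose $\theta\in[0,K)$ uniformly and put $t_L=e^{\theta+LK}$ for $L\in\mathbb Z$. A number has \emph{level} $L$ if it lies in $[\lambda t_{L-1},t_L/\lambda]$, and zero has level $-\infty$. A fixed positive number has no level with probability $2\log\lambda/K=1/(5m^2)$. We can therefore fix $\theta$ so that all distances between beacons have a level, and so does $\rho(x)$ for all but $n/m$ points $x$. Write $\ell(x)$ for the level of $\rho(x)$.

Call $L\in\mathbb Z$ \emph{heavy} if it is the level of a distance between beacons, or if $\ell(x)=L$ for at least $n/m$ points. Call the other integers \emph{light}. There are at most $\binom m2+m\le m^2$ heavy levels.

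Write $b\sim_Lb'$ if $D_{bb'}$ has level at most $L$. This is an equivalence relation on $B$. Indeed, if $b\sim_Lb'\sim_Lb''$, then \eqref{eq:path} gives $D_{bb''}\le2\alpha t_L/\lambda<\lambda t_L$, which excludes every level above $L$.

\emph{Step 3: Repairing the heavy levels.}
Let $\mu$ give mass $1/(2n)$ to each point of $V$ and $1/(2m)$ to each beacon. By \eqref{eq:beacons}, a list drawn from $\mu^k$ fits with probability at least $1-\tau$. For each heavy $L$, sufficiency provides $d^L\in\Pcal$ on $V\sqcup B$ that matches $D$ in $W_L=[t_{L-1},t_L]$ outside a set of pairs of mass $\eta$.

Every pair of beacons has mass $1/(4m^2)>\eta$, so it is matched. Over all heavy levels, at most $m^2\cdot4nm\eta=n/m$ points have an unmatched pair with a beacon, and at most a $4m^2\eta\le1/m$ fraction of $V^2$ is unmatched. Let $V_0$ be the set of points that have a level and whose pairs with beacons are matched at every heavy level. Then $|V\setminus V_0|\le2n/m$.

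\emph{Step 4: Assembly.}
For $L\in\mathbb Z$ and a class $C$ of $\sim_L$, define the cluster
$$
V(L,C)=C\cup\{x\in V_0:\ell(x)\le L,\ b(x)\in C\}.
$$
We construct, by increasing $L$, a member $d$ of $\Pcal$ on each cluster. It will have diameter at most $10t_L/\lambda$ and will extend the members on the clusters of level $L-1$ inside it. Start below all finite levels that occur, with the zero pseudometric on each cluster.

Fix $L$ and $C$. Choose one beacon $o_{C'}$ from each class $C'\subseteq C$ of $\sim_{L-1}$. Let $P$ consist of these beacons and the points $x\in V(L,C)\cap V_0$ with $\ell(x)=L$. For $x\in V(L,C)\cap V_0$, put $x'=x$ if $\ell(x)=L$. Otherwise put $x'=o_{C'}$, where $b(x)\in C'$. Define $e\in\Pcal$ on $P$ as follows.
\begin{itemize}
\item If $L$ is heavy, let $e$ be the restriction of $d^L$. By Lemma~\ref{lem:window-facts}(1), $d^L_{xb(x)}\le2t_L/\lambda$ for $x\in P\cap V_0$, and $d^L_{bb'}\le2t_L/\lambda$ for $b,b'\in C$. By Lemma~\ref{lem:window-facts}(2), distinct beacons of $P$ are at $e$-distance at least $\lambda t_{L-1}/(2\alpha)\ge t_{L-1}$.
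\item If $L$ is light, $P$ contains only one beacon $o$. Use radiality to choose $e$ with $\rho(x)\le e_{xo}\le\beta\rho(x)$ for all $x\in P\setminus\{o\}$.
\end{itemize}
In both cases, $e$ has diameter at most $8t_L/\lambda$.

Extend the beacons of $P$ to a maximal set $S\subseteq P$ with pairwise $e$-distances at least $t_{L-1}$. Compose $e|_S$ with the space already built on $V(L-1,C')$ at each $o_{C'}$, and with a one-point space at every other point of $S$. This is allowed because $10t_{L-1}/\lambda\le t_{L-1}/\lambda_0$. Add each point of $P\setminus S$ as a duplicate of a point of $S$ at $e$-distance less than $t_{L-1}$ from it.

Every point of the cluster is now within $t_{L-1}$ of $S$. The diameter is thus at most $8t_L/\lambda+2t_{L-1}\le10t_L/\lambda$, as required. Moreover, each $x\in V(L,C)\cap V_0$ has a point $\hat x\in S$ with $d_{x\hat x}+e_{\hat xx'}\le t_{L-1}$. Therefore
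\begin{equation}\label{eq:assembly}
|d_{xy}-e_{x'y'}|\le2t_{L-1}\qquad(x,y\in V(L,C)\cap V_0).
\end{equation}
For large $L$ the only cluster is $V_0\cup B$. Add the points of $V\setminus V_0$ as duplicates of a beacon. This defines $d\in\Pcal$ on $V\sqcup B$.

\emph{Step 5: Accuracy.}
Call $(x,y)\in V_0^2$ \emph{good} if:
\begin{enumerate}[label=(\roman*)]
\item $(B,x,y)$ fits;
\item $D_{xy}\ge\max\{\rho(x),\rho(y)\}$;
\item $d^L_{xy}$ matches $D_{xy}$ in $W_L$ for every heavy $L$;
\item $\ell(x)$ and $\ell(y)$ are not the same light level.
\end{enumerate}
At most a $4/m$ fraction of $V^2$ lies outside $V_0^2$. The four conditions fail on fractions at most $1/m$, $6/m$, $1/m$, and $1/m$, respectively. Hence all but a $13/m\le\epsilon$ fraction of pairs are good.

Fix a good pair, and let $M=\max\{\rho(x),\rho(y),D_{b(x)b(y)}\}$. By \eqref{eq:path} and (ii), we have $D_{xy}\le3\alpha M$ and $D_{b(x)b(y)}\le3\alpha D_{xy}$. Thus
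\begin{equation}\label{eq:M}
M/(3\alpha)\le D_{xy}\le3\alpha M.
\end{equation}
If $M=0$, then $D_{xy}=d_{xy}=0$. Otherwise let $L$ be the level of $M$. Then $x$ and $y$ lie in a common cluster $V(L,C)$, and $t_{L-1}<D_{xy}<t_L$. We claim that there is a number $u$ with
\begin{equation}\label{eq:u}
u/\beta\le D_{xy}\le\alpha\beta u,
\qquad
|d_{xy}-u|\le10t_{L-1}.
\end{equation}

If $L$ is heavy, take $u=d^L_{xy}$. The first condition follows from (iii) and Lemma~\ref{lem:window-facts}(2). When $x'\ne x$, both $D_{xb(x)}$ and $D_{b(x)x'}$ are at most $t_{L-1}$. Lemma~\ref{lem:window-facts}(1) then gives $d^L_{xx'}\le4t_{L-1}$. The same holds for $y$, so \eqref{eq:assembly} gives the second condition.

If $L$ is light, then by (iv) we may assume that $\ell(x)=L$ and $\ell(y)<L$. Also $D_{b(x)b(y)}$ has level below $L$, so $y'$ is the unique beacon $o$ of $P$. Take $u=e_{xo}\in[\rho(x),\beta\rho(x)]$. By (ii) and \eqref{eq:path},
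$$
\rho(x)\le D_{xy}\le\alpha\bigl(\rho(x)+2t_{L-1}/\lambda\bigr)\le\alpha\beta\rho(x).
$$
Together with \eqref{eq:assembly}, this proves the claim.

By \eqref{eq:M} and \eqref{eq:u}, $u\ge\lambda t_{L-1}/(6\alpha^2)$. Hence $|d_{xy}-u|\le\gamma u/2$, and $u/\beta\le d_{xy}\le\beta u$. We conclude that $d_{xy}/\beta^2\le D_{xy}\le\alpha\beta^2d_{xy}$ on every good pair. Since $\beta^4=e^{\sigma/2}\le1+\sigma$, the restriction of $d/\beta^2$ to $V$ is the required member.
\end{proof}

\subsection{The radial obstruction}

The lower bound is a birthday argument in the style of~\cite{PR}, with one small obstruction placed at each of many scales.

\begin{proposition}\label{prop:obstruction}
If $\Pcal$ is not radial, then Theorem~\ref{thm:main}(2) holds.
\end{proposition}

\begin{proof}
Let $r_1,\dots,r_t$ and $\sigma_0$ witness the failure. Choose $\alpha>1$ and $\sigma\in(0,1)$ with $(1+\sigma)\alpha\le1+\sigma_0$, and put $\epsilon=1/(4t)$. Choose $R_0\ge\max\{4,2\lambda_0\}$ with $(1+2/R_0)/(1-2/R_0)\le\alpha$. Put $R=R_0\max_ir_i/\min_ir_i$.

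Let $n\ge2t$ be a multiple of $t$, and split the points into groups of size $t$, numbered $1,\dots,n/t$. Each point $x$ of group $g$ receives an index $i$ and the radius $s_x=R^gr_i$. For $x,y$ in different groups, put $D_{xy}=\max\{s_x,s_y\}$. Within a group put $D_{xy}=0$. In the \emph{no} instance, each group uses every index once. In the \emph{yes} instance, each group independently chooses one uniform index for all its points.

The yes instance has distortion at most $\alpha$. To see this, list one point $x_g$ from each group, and write $s_g$ for its radius. Suppose we have a member on $x_1,\dots,x_{g-1}$ of diameter at most $2s_{g-1}$. Compose it, at $x_1$, with the two-point space $\{x_1,x_g\}$ of diameter $s_g\ge R_0s_{g-1}$. Each new distance is within $2s_g/R_0$ of $s_g$, and the new diameter is at most $2s_g$. Rescaling the final space and duplicating points proves the assertion.

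For the no instance, fix $d\in\Pcal$, a group $g$, and a point $y$ in a lower group. The inequalities $d\le D\le(1+\sigma_0)d$ cannot hold on all $t$ pairs joining $y$ to $g$. Otherwise a rescaling of $d$ would realize the forbidden radii around $y$. These sets of pairs are disjoint, and there are $t\binom{n/t}2\ge n^2/(4t)$ of them. So the no instance is $\epsilon$-far from distortion $(1+\sigma)\alpha$.

Relabel each instance uniformly. An algorithm making $Q$ queries touches at most $2Q$ points, which form a uniform sample without replacement. Until two of them share a group, both instances reveal uniform distinct groups with independent uniform indices. The two transcript distributions therefore differ by at most $2Q^2t/(n-1)$ in total variation. A tester needs this to be at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Closure under pullbacks shows that the tester in (1) always accepts inputs of distortion at most $\alpha$. By Lemma~\ref{lem:one-window} and Proposition~\ref{prop:scales}, it accepts far inputs with probability less than $1/3$. Part (2) is Proposition~\ref{prop:obstruction}.
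\end{proof}

\section{Quantitative testing bounds}\label{sec:quant}

The only step above that is not polynomial is Lemma~\ref{lem:one-window}. We replace it by an entropy argument whenever members of the family have short approximate descriptions (Lemma~\ref{lem:entropy}). We then construct such descriptions for normed spaces, for $\ell_p$, and for minor-free metrics. We finish with the lower bound for general metrics.

\subsection{Sampling from short descriptions}

\begin{definition}[Description length]
A family $\Pcal$ has \emph{description length} $s=s(K,\gamma,\eta)\ge1$ if there are at most $e^s$ \emph{templates} $T\in\Pcal$, each with at most $e^s$ points, with the following property. Every $d\in\Pcal$ has a map $\phi$ into some template $T$ such that $T_{\phi(x)\phi(y)}$ $1$-matches $d_{xy}$ in $[1,e^K]$, with precision $\gamma$, for all but an $\eta$ fraction of pairs.
\end{definition}

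By rescaling, the same bound applies to every window of width $K$. The next lemma is a form of the subsampling theorem for dense constraint problems~\cite{GGR,AVKK}. We prove it by correlation rounding, as in~\cite{RT}.

\begin{lemma}\label{lem:entropy}
Let $s=s(K+\log\alpha,\gamma,\eta/6)$. Then $(k,\eta/6)$ is sufficient for $(\alpha,K,\gamma,\eta)$, for some $k=O(s^2/\eta^4)$.
\end{lemma}

\begin{proof}
Put $\xi=\eta/6$, $t=\lceil2s/\xi^2\rceil$, and $k=\lceil2(t+1)s/\xi^2\rceil$. Let $W=[a,b]$, take templates for the window $[a/\alpha,b]$, and number the points of each template from $1$.

Draw $X_1,\dots,X_k$ independently from $\mu$. If the list $\alpha$-fits, describe a witnessing member by a template $T$ and labels $Z_1,\dots,Z_k$. Otherwise choose these arbitrarily. By applying this rule after a uniform reordering of the list, we may assume that the variables $U_i=(X_i,Z_i)$ are exchangeable given $T$.

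Say that $(U_i,U_j)$ \emph{errs} if $T_{Z_iZ_j}$ does not $\alpha$-match $D_{X_iX_j}$ in $W$. By Lemma~\ref{lem:window-facts}(4), with $c_1=1$ and $c_2=\alpha$, each pair $i\ne j$ errs with probability at most $\xi+\xi k/(k-1)\le3\xi$.

Let $F_j=(T,U_1,\dots,U_j)$. Independence of the $X_i$ and exchangeability give
$$
(k-j)\,I(X_k;F_j)\le I(X_{j+1},\dots,X_k;F_j)\le H(T,Z_1,\dots,Z_j)\le(j+1)s.
$$
Thus $I(X_k;F_j)\le\xi^2$ for all $j\le t$. By the chain rule,
$$
\sum_{j=0}^{t-1}I(U_k;U_{j+1}\mid F_j)\le I(U_k;F_t)\le\xi^2+H(Z_k)\le2s.
$$
Fix $j<t$ with $I(U_k;U_{j+1}\mid F_j)\le\xi^2$. Let $\nu$ be the law of $U_k$ given $F_j$, which is also the conditional law of $U_{j+1}$. Pinsker's inequality gives two bounds in total variation, on average over $F_j$. The conditional law of $(U_{j+1},U_k)$ is within $\xi$ of $\nu\otimes\nu$, and the first marginal of $\nu$ is within $\xi$ of $\mu$.

Given $F_j$, label each point $x$ independently with $\phi(x)$ drawn from $\nu(Z\mid X=x)$, or arbitrarily if this is undefined. Let $d\in\Pcal$ be the pullback of $T$ along $\phi$. Diagonal pairs match, so the expected mass of unmatched pairs is at most $3\xi+\xi+2\xi=\eta$.
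\end{proof}

\subsection{Finite-dimensional normed spaces}

\begin{lemma}\label{lem:normed}
An $N$-dimensional normed space has description length $O\bigl(N(K+\log(2/\gamma\eta))\bigr)$.
\end{lemma}

\begin{proof}
Put $b=e^K$ and $m=\lceil3/\eta\rceil$. The only template is a $(\gamma/4)$-net of the ball of radius $19bm^2$. By volume comparison, we may take it to have at most $(1+152bm^2/\gamma)^N$ points.

Given a finite list of vectors, sample $m$ centers from it. Call a vector \emph{covered} if it is within distance $b$ of a center. Join centers at distance at most $3b$, and assign each covered vector to the component of a center covering it. The resulting groups have diameter at most $3bm$, and different groups are at distance greater than $b$. Assign each uncovered vector to one of $m$ further groups at random, and collapse each of these groups to a point.

Fix a unit vector $v$, and translate the $j$th nonempty group so that it contains $8bmj\,v$. Different groups are now at distance at least $2b$, and all lie in the ball. Round every vector to the net.

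A distance within a covered group changes by at most $\gamma/2$, which gives a match in $[1,b]$. A distance greater than $b$ between different groups remains at least $b$, which also gives a match. Two kinds of pairs remain. Those at distance at most $b$ with an uncovered endpoint have expected fraction at most $2/(m+1)$, by exchangeability. Distinct uncovered entries placed in the same group have expected fraction at most $1/m$. The total is at most $\eta$.
\end{proof}

\subsection{The spaces \texorpdfstring{$\ell_p$}{lp} via dimension reduction with slack}

Preserving all distances in $\ell_1$ can require dimension polynomial in $n$~\cite{BC}. We show that preserving most of them requires only constant dimension. The proof separates flat and peaked parts, in the spirit of Kadec and Pe{\l}czy\'nski~\cite{KP}, and samples coordinates after a change of density, as in~\cite{Sch}.

\begin{lemma}\label{lem:lp}
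Fix $1\le p<\infty$, and let $\gamma,\eta\in(0,1)$. For every finite list $(f_x)$ in $\ell_p$ there is a list $(g_x)$ in $\ell_p^N$, with $N=O_p(\eta^{-7}\gamma^{-4p})$, such that
$$
e^{-\gamma}\|f_x-f_y\|\le\|g_x-g_y\|\le e^{\gamma}\|f_x-f_y\|
$$
for all but an $\eta$ fraction of pairs.
\end{lemma}

\begin{proof}
Assume that the $f_x$ are not all equal. Put $m=\lceil6/\eta\rceil$ and $M=m(60/\gamma)^p$. Choose beacons $c_1,\dots,c_m$ from the list, let $c(x)$ be a nearest beacon to $f_x$, and put $u_x=f_x-c(x)$. By exchangeability, the beacons can be chosen so that all but a $2/m$ fraction of pairs satisfy
\begin{equation}\label{eq:typical}
\|u_x\|,\|u_y\|\le d,\qquad\text{where }d=\|f_x-f_y\|.
\end{equation}
For such a pair, $w=c(x)-c(y)$ has norm at most $3d$.

For $v\ne0$, let $\hat v$ be the probability measure on coordinates given by $\hat v(i)=|v_i|^p/\|v\|^p$, and put $\hat0=0$. Define
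$$
\nu=\E_x\hat u_x+\sum_{j<j'}\widehat{c_j-c_{j'}},
\qquad
A_x=\{i:\hat u_x(i)>M\nu(i)\}.
$$
The total mass $Z$ of $\nu$ lies in $(0,m^2]$, and $\nu(A_x)\le1/M$. Write $f_x=f'_x+z_x$, where $z_x=u_x\one_{A_x}$ is the peaked part.

\emph{Separating the peaks.}
Fix a pair satisfying \eqref{eq:typical}, and put $A=A_x\cup A_y$ and $h=f'_x-f'_y$. Let
$$
E=\|w\one_A\|+\|u_x\one_{A_y}\|+\|u_y\one_{A_x}\|,
\qquad
G=\bigl(\|h\|^p+\|z_x\|^p+\|z_y\|^p\bigr)^{1/p}.
$$
The three vectors $h\one_{A^c}$, $u_x\one_{A_x\setminus A_y}$, and $-u_y\one_{A_y\setminus A_x}$ have disjoint supports. Their sum differs from $f_x-f_y$ by $w\one_A+u_x\one_{A_y}-u_y\one_{A_x}$, which has norm at most $E$. They differ from $h$, $z_x$, and $-z_y$, respectively, by vectors whose norms sum to at most $2E$. Hence $|G-d|\le3E$.

We have $\hat w(A)\le\nu(A)\le2/M$ and $\E_y\hat u_y(A_x)\le\nu(A_x)\le1/M$. By Markov's inequality, outside a further $2/m$ fraction of pairs, both $\hat u_y(A_x)$ and $\hat u_x(A_y)$ are at most $m/M$. Then $E\le5(m/M)^{1/p}d$, so $|G-d|\le\gamma d/4$.

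\emph{Sampling the flat part.}
Draw $N_0=\lceil m^5M^2(20/\gamma)^{2p}\rceil$ coordinates independently from $\nu/Z$. Multiply each sampled coordinate $i$ by $(Z/(N_0\nu(i)))^{1/p}$, and call the resulting linear map $S$. By \eqref{eq:typical} and the definition of $A_x$, we have $|h_i|^p\le(5d)^pM\nu(i)$. Thus $\|Sh\|^p$ is an average of $N_0$ independent variables in $[0,5^pMZd^p]$, each with mean $\|h\|^p$. By Chebyshev's inequality,
$$
\bigl|\|Sh\|^p-\|h\|^p\bigr|\le(\gamma d/4)^p
$$
except with probability $1/m$.

Define $g_x\in\ell_p^{N_0+m}$ by appending to $Sf'_x$ the vector $\|z_x\|\mathbf e_{j(x)}$, where the $j(x)\in[m]$ are independent and uniform. For $x\ne y$, except with probability $1/m$, we have $j(x)\ne j(y)$. In that case $\|g_x-g_y\|^p=\|Sh\|^p+\|z_x\|^p+\|z_y\|^p$. Since $|a^{1/p}-b^{1/p}|\le|a-b|^{1/p}$, the distance $\|g_x-g_y\|$ is within $\gamma d/4$ of $G$, and hence within $\gamma d/2$ of $d$. The expected fraction of exceptional pairs is at most $6/m\le\eta$.
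\end{proof}

\subsection{Minor-free metrics via VC-dimension}

We use the polynomial partitions available for bounded VC-dimension, as in~\cite{AFN}. Haussler's packing lemma~\cite{Haussler} concerns set systems of VC-dimension at most $v$ on a finite ground set. It states that a subfamily whose members pairwise differ on more than a $\delta$ fraction of the ground set has size $O(1/\delta)^{v}$.

\begin{lemma}\label{lem:vc}
Suppose the closed balls in every member of $\Pcal$ form a set system of VC-dimension at most $v$. Then, for $K\ge1$, the description length of $\Pcal$ is $(2K/\gamma\eta)^{O(2^v)}$.
\end{lemma}

\begin{proof}
For $d\in\Pcal$, put $S_x=\{(y,j):0\le j\le J,\ d_{xy}\le\beta^j\}$. These sets form a subsystem of the dual of the system of balls, so their VC-dimension is less than $2^{v+1}$. Take a maximal packing with $\delta=\eta/(6(J+1))$, and assign each point to a nearest member of the packing. This gives $O(1/\delta)^{2^{v+1}}$ cells. If $x$ and $x'$ share a cell, then $d_{xy}$ and $d_{x'y}$ have different colors for at most an $\eta/3$ fraction of points $y$.

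Sample $\lceil3/\eta\rceil$ independent uniform representatives from each cell, and send each point to a random representative of its own cell. Two distinct points use the same sample with probability at most $\eta/3$. Otherwise their images $x',y'$ are independent and uniform in their cells. For uniform $x,y$, replacing $x$ by $x'$ and then $y$ by $y'$ changes the color with probability at most $2\eta/3$.

The representatives form a member of $\Pcal$. Pad it with duplicates to a common size $R=(2K/\gamma\eta)^{O(2^v)}$. As templates, take one $R$-point member of $\Pcal$ for each realizable matrix of colors. There are at most $(J+2)^{R^2}$ of them, and Lemma~\ref{lem:window-facts}(3) gives the required matches.
\end{proof}

The balls of an unweighted $K_h$-minor-free graph have VC-dimension at most $h-1$~\cite{CEV,BT}. The same holds with nonnegative edge lengths. Indeed, a shattered set remains shattered after we enlarge the radii slightly and perturb the lengths to positive rationals. We can then clear denominators and subdivide the edges, which creates no $K_h$ minor.

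\begin{proof}[Proof of Theorem~\ref{thm:poly}, upper bounds]
In Proposition~\ref{prop:scales} we have $K=O(\epsilon^{-2}\log(2\alpha/\sigma))$ and $\eta=\Theta(\epsilon^4)$. With $s=s(K+\log\alpha,\gamma,\eta/6)$, Lemma~\ref{lem:entropy} therefore allows $q=O(s^2\epsilon^{-20})$.

Part (1) follows from Lemma~\ref{lem:normed}. For (2), consider a window of width $K'$, precision $\gamma$, and error $\eta'$. Apply Lemma~\ref{lem:lp} with $\gamma/2$ and $\eta'/2$. Then apply Lemma~\ref{lem:normed} to $\ell_p^N$, with the same two parameters and with the window widened by a factor $e^{\gamma/2}$ at each end. Lemma~\ref{lem:window-facts}(4) combines the two approximations, so $\ell_p$ has description length polynomial in $K'$, $1/\gamma$, and $1/\eta'$. Part (3) follows from Lemma~\ref{lem:vc}, since planar graphs and graphs of fixed treewidth exclude a fixed clique minor.
\end{proof}

\subsection{A superpolynomial bound for general metrics}

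Every finite pseudometric embeds into $\ell_\infty$, so the following argument also shows that $p<\infty$ is necessary in Theorem~\ref{thm:poly}(2). It uses an encoding of Behrend graphs of the kind introduced in~\cite{BKW}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}, lower bound]
For small $\epsilon$, there are arbitrarily large tripartite graphs on $X\cup Y\cup Z$ with $\epsilon n^2$ edge-disjoint triangles and at most $\epsilon^{c\log(1/\epsilon)}n^3$ triangles in total, where $c>0$ is absolute~\cite{Alon}. Give distance $1$ to the edges between $X$ and $Y$ and between $Y$ and $Z$. Give distance $3$ to the edges between $X$ and $Z$, and distance $2$ to all other pairs.

The violated triangle inequalities are exactly the triangles of the graph. Since $3/(1+\sigma)>2$, no pseudometric $d$ satisfies $d\le D\le(1+\sigma)d$ on all three pairs of such a triangle. So $D$ is $\epsilon$-far from distortion $1+\sigma$.

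After a uniform relabeling, a $Q$-query tester touches all three vertices of some triangle with probability $O(Q^3\epsilon^{c\log(1/\epsilon)})$. Otherwise the touched submatrix is a pseudometric. It extends to $n$ points by duplication, so a one-sided tester must accept.
\end{proof}

\end{document}
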